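\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakX}{{\mathfrak X}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\rW}{{\mathrm W}}
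\newcommand{\OX}{{\widehat\calO_X}}
\newcommand{\OC}{{\calO\mathbb C}}
\newcommand{\OB}{{\calO\mathbb B}_{\mathrm{dR}}}
\newcommand{\Obar}{{\overline\calO_{\Prism}}}
\newcommand{\ip}{[\tfrac1p]}
\newcommand{\Xlog}{(\frakX)_{\Prism,\log}}
\newcommand{\Xperf}{(\frakX)^{\mathrm{perf}}_{\Prism,\log}}
\newcommand{\dlog}{{\mathrm{dlog}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\HIG}{{\mathrm{HIG}}}
\newcommand{\Res}{{\mathrm{Res}}}
\newcommand{\RGamma}{{\mathrm{R}\Gamma}}
\newcommand{\Spa}{{\mathrm{Spa}}}
\newcommand{\Spf}{{\mathrm{Spf}}}
\newcommand{\Vect}{{\mathrm{Vect}}}
\newcommand{\Fil}{{\mathrm{Fil}}}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\nil}{{\mathrm{nil}}}
\newcommand{\pd}{{\mathrm{pd}}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\proet}{{\mathrm{pro\acute{e}t}}}

\begin{document}
\title{Hodge--Tate crystals on semi-stable formal schemes\\ via first-order liftings}
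\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\frakX$ be a semi-stable $p$-adic formal scheme over the ring of integers of a $p$-adic field. Min and Wang proved that rational Hodge--Tate crystals on the absolute logarithmic prismatic site of $\frakX$ are equivalent to enhanced log Higgs bundles, and that they embed fully faithfully into generalised representations. We give a short proof of their theorem, including its integral and cohomological parts. The equivalence is defined by one formula which involves no chart, so that no passage through Galois representations is needed to globalise it.
\end{abstract}
\tableofcontents

\section{Introduction}

The prismatic cohomology of Bhatt and Scholze \cite{BS} comes with several kinds of coefficients. Among the most accessible are the Hodge--Tate crystals, which are the vector bundles over the reduced structure sheaf. On the relative site of a smooth formal scheme they are locally Higgs bundles, by Tian \cite{Tian}. On the absolute site a Sen operator appears as well, and after inverting $p$ the description becomes global \cite{MW-smooth}. Using the log prisms of Koshikawa \cite{Kos}, Min and Wang \cite{MW} extended this to semi-stable formal schemes. The aim of the present paper is to give a simpler proof of their main theorem.

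We know of two earlier proofs in the semi-stable case. The original one \cite{MW} expands the cocycle condition for a stratification coefficient by coefficient, and computes cohomology by adapting arguments from the smooth case. The resulting local equivalences depend on charts. They are glued by embedding them into Galois-equivariant objects, through a local Simpson correspondence on the semi-stable perfectoid tower. The second proof, by Gao, Min and Wang \cite{GMW}, also treats de Rham crystals and determines the essential image in local systems. It starts from explicit stratifications too, and globalises by means of an analytic Sen theory over the Kummer tower.

For smooth formal schemes there is another approach, through the stacks of Drinfeld \cite{Dri} and Bhatt--Lurie \cite{BL-a}, \cite{BL-b}. It was carried out by Ansch\"utz, Heuer and Le Bras \cite{AHLB-a}, \cite{AHLB-b}. Their local theory is the representation theory of a group scheme, and their global theorem over $\calO_K$ is deduced from the one over a perfectoid base.

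Here we keep that group, but work directly on the site. We then observe that, once $p$ is inverted, a chart may be replaced by a first-order lifting. This yields a functor which is global from the outset.

\subsection{Main results}

The notation is that of \S\ref{Notations}. In particular $\alpha=\pi E'(\pi)$, and $\Xlog$ is the absolute logarithmic prismatic site of $\frakX$, recalled in \S\ref{Prelim}.

\begin{dfn}
A {\bf Hodge--Tate crystal} $\bM$ assigns to every object $A$ of $\Xlog$ a finite projective $A/I$-module $\bM(A)$, compatibly with base change. Using $(A/I)\ip$-modules one obtains {\bf rational} Hodge--Tate crystals. The two categories are written $\Vect(\Xlog,\Obar)$ and $\Vect(\Xlog,\Obar\ip)$, and likewise for the subsite $\Xperf$ of perfect objects.
\end{dfn}

\begin{dfn}\label{Dfn-Higgs}
Let $\Spf(R)$ be small affine, and let $\Omega=\widehat\Omega^1_{R/\calO_K,\log}$. An {\bf enhanced log Higgs module} over $R$, or over $R\ip$, is a finite projective module $M$ with a nilpotent Higgs field $\theta:M\to M\otimes_R\Omega\{-1\}$ and a linear endomorphism $\phi$ such that
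\[
\theta\phi=(\phi+\alpha)\theta,\qquad \lim_{n\to\infty}\prod_{i=0}^{n}(\phi+i\alpha)=0 .
\]
The maps $\phi+j\alpha$ on $M\otimes_R\wedge^j\Omega\{-j\}$ form an endomorphism of the Higgs complex, whose total complex is denoted by $\HIG(M,\theta,\phi)$. The two categories are written $\HIG^{\log}_*(R)$ and $\HIG^{\log}_*(R\ip)$. An object of $\HIG^{\log}_*(\frakX,\calO_\frakX\ip)$, called an {\bf enhanced log Higgs bundle}, is a compatible family of objects of $\HIG^{\log}_*(R\ip)$ for the small affines $\Spf(R)\in\frakX_\et$.
\end{dfn}

For such a $\phi$ we use the divided power series
\begin{equation}\label{Equ-binomial}
(1+\alpha x)^{-\phi/\alpha}=\sum_{n\ge0}(-1)^n\prod_{i=0}^{n-1}(\phi+i\alpha)\,\frac{x^n}{n!}.
\end{equation}
Let $\HIG^\nil_{G_K}(X_C)$ be the category of vector bundles on $X_{C,\et}$ with a continuous semi-linear $G_K$-action and an equivariant nilpotent Higgs field with values in $\Omega^1_X(-1)$. Following \cite{MW}, let $F_1(M,\theta,\phi)$ be the bundle $M\otimes\calO_{X_C}$ with Higgs field $\beta\theta$ and action
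\begin{equation}\label{Equ-F1}
g(m\otimes a)=g(a)\,\bigl(1+\alpha\beta c(g)\bigr)^{-\phi/\alpha}m .
\end{equation}
Finally, let $H:\Vect(X,\OX)\to\HIG^\nil_{G_K}(X_C)$ be the Simpson equivalence for generalised representations, recalled in \S\ref{Sec-Simpson}.

\begin{thm}[Min--Wang \cite{MW}; proved in Theorems \ref{Thm-local}, \ref{Thm-cohomology}, \ref{Thm-global} and \S\ref{Sec-ff}]\label{Main}
Let $\frakX$ be a semi-stable $p$-adic formal scheme over $\calO_K$.

$(1)$ Rational Hodge--Tate crystals on $\Xlog$ are canonically equivalent to enhanced log Higgs bundles with coefficients in $\calO_\frakX\ip$.

$(2)$ With this equivalence on the left, there is a commutative diagram of fully faithful functors
\[
\xymatrix@C=0.6cm{
\Vect(\Xlog,\Obar\ip)\ar[r]^{\Res}\ar[d]^{\simeq}&\Vect(\Xperf,\Obar\ip)\ar[r]^-{\simeq}&\Vect(X,\OX)\ar[d]^{\simeq}_H\\
\HIG^{\log}_*(\frakX,\calO_\frakX\ip)\ar[rr]^{F_1}&&\HIG^\nil_{G_K}(X_C).
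}
\]

$(3)$ If $\frakX=\Spf(R)$ is small affine, a chart determines an equivalence $\Vect(\Xlog,\Obar)\simeq\HIG^{\log}_*(R)$. If $\bM$ corresponds to $(M,\theta,\phi)$, then
\[
\RGamma(\Xlog,\bM)\simeq\HIG(M,\theta,\phi).
\]
The same holds for rational crystals.
\end{thm}

The proof rests on three points.

First, the Breuil--Kisin log prism classifies the lifts of the coordinates which are killed by $\delta_{\log}$. Its covering property and its self-products follow from this description, without exactification or logarithmic deformation theory. A crystal is then a representation of the group law
\[
(x,y)*(x',y')=(x,y)+(1+\alpha x)(x',y'),
\]
and its cohomology is computed by a single double complex.

Second, call a \emph{frame} on a log prism $A$ a pair $s=(u,\sigma)$, where $u$ is a lift of $\pi$ killed by $\delta_{\log}$ and $\sigma:R\to(A/I^2)\ip$ is a bounded lift of the structure map. The rational crystal attached to $(M,\theta,\phi)$ is obtained by gluing copies of $M\otimes_RA/I$, one for each frame, along
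\[
\rho(s,s')=\exp\Bigl(\theta_{(\sigma'-\sigma)/E(u)}\Bigr)\cdot\Bigl(\frac{E(u')}{E(u)}\Bigr)^{-\phi/\alpha}.
\]
No chart occurs in this formula. As a result, parts (1) and (3) are proved without the pro-\'etale site and without Galois groups.

Third, the structure map of $\OB^+$ behaves like one more lift $\sigma$, so the same formula makes the diagram in (2) commute. Full faithfulness then needs only Tate's normalised traces for a $p$-adic field.

\begin{rmk}[What is quoted]
No result of \cite{MW} or \cite{GMW} is used. We quote foundational facts on prisms, perfectoid rings, descent and period sheaves, as well as Tate's theorem. Like \cite{MW}, we also quote the fact that $H$ is an equivalence. That is a published theorem about arbitrary smooth rigid spaces, involving neither formal models nor prisms, and it plays no role in (1) or (3).
\end{rmk}

\begin{rmk}[Sources of the ideas]
The Witt vector computation in Lemma \ref{Lem-pd} is that of Drinfeld and Bhatt--Lurie \cite{Dri}, \cite[\S3.4]{BL-a}. In the non-logarithmic case, the group law and the use of its regular representation appear in \cite[\S3.5]{BL-a}, \cite[\S9]{BL-b}, \cite{AHLB-a} and \cite{AHLB-b}. The covering property of the Breuil--Kisin log prism is known from \cite{DL} and \cite{MW}. Lemma \ref{Lem-unique} shortens an argument of \cite[\S2]{MW} by treating only the case that is needed.

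Twisting a Higgs module by a torsor of liftings goes back to Ogus--Vologodsky \cite{OV}, Faltings \cite{Fal} and Abbes--Gros \cite{AGT}. The canonical lifting of a variety defined over $K$ is pointed out in \cite{LZ}. Square-zero liftings with denominators are applied to the Hodge--Tate stack over a perfectoid base in \cite{AHLB-b}, which is the closest precedent for \S\ref{Sec-frames}. Approximating a period by an algebraic number, as in \S\ref{Sec-ff}, is a familiar device of Sen theory (cf.\ \cite{BC}, \cite{AHLB-a}). What we add is the use of frames on the whole absolute logarithmic site, and the resulting direct route to the theorem.
\end{rmk}

\subsection{Notations}\label{Notations}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$. Put $C=\widehat{\bar K}$ and $G_K=\Gal(\bar K/K)$, and let $\chi$ be the cyclotomic character. Fix a uniformiser $\pi$, with minimal polynomial $E$ over $\rW(k)$, and compatible systems of roots $\pi^\flat=(\pi,\pi^{1/p},\dots)$ and $\epsilon=(1,\zeta_p,\dots)$. Define $c(g)\in\bZ_p$ by $g(\pi^\flat)=\epsilon^{c(g)}\pi^\flat$, and let $t=\log[\epsilon]$. We put
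\[
\alpha=\pi E'(\pi),\qquad \beta=\text{the image of } t/E([\pi^\flat]) \text{ in } C .
\]
Thus $\beta$ is a unit multiple of $\zeta_p-1$; it is the constant $\lambda(\zeta_p-1)$ of \cite{MW}. Breuil--Kisin twists are trivialised by $E$, and Tate twists by $t$.

A formal scheme $\Spf(R)$ is {\bf small affine} if it has a {\bf chart}, that is, a $p$-completely \'etale map
\[
R^\Box=\calO_K\langle T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_r-\pi)\to R .
\]
Throughout, $\frakX$ is separated and \'etale locally small affine, with generic fibre $X$ and log structure $\calM_\frakX=\calO_\frakX\cap\calO_X^\times$. On a chart, $\calM_\frakX$ is associated to the map $\bN^{r+1}\to R$ given by $T_0,\dots,T_r$, and $\Omega$ is free on $\dlog T_1,\dots,\dlog T_d$. We then write $\theta=\sum_i\theta_i\,\dlog T_i$.

For a prism $(A,I)$ we put $\bar A=A/I$. We write $S\{z\}_\pd$ for the $p$-completed divided power polynomial ring over $S$ in a tuple of variables $z$.

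\subsection{Organizations}

Section 2 describes the Breuil--Kisin log prism and the perfect site. Section 3 proves the local statement (3). Section 4 constructs the global equivalence and compares it with the Simpson functor.

\section{The logarithmic prismatic site}

\subsection{Definitions and preliminaries}\label{Prelim}

An object of $\Xlog$ consists of a bounded prism $(A,I)$, an integral log structure $\calM_A$ on $\Spf(A)$ with a map $\delta_{\log}:\calM_A\to\calO$, and a strict morphism $f:\Spf(\bar A)\to\frakX$ of log formal schemes. The pair $(\calM_A,\delta_{\log})$ is required to come from a prelog structure on $A$. Writing $|m|$ for the image of a section $m$ in $\calO$, the axioms are $\delta_{\log}(1)=0$ and
\[
\delta(|m|)=|m|^p\delta_{\log}(m),\qquad
\delta_{\log}(mm')=\delta_{\log}(m)+\delta_{\log}(m')+p\,\delta_{\log}(m)\delta_{\log}(m').
\]
We denote an object by its ring $A$, and write arrows in the direction of ring maps. Covers are the strict $(p,I)$-completely faithfully flat maps. An object is perfect if its underlying prism is.

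We use the following standard facts.
\begin{itemize}
\item[(F1)] A map of prisms $(A,I)\to(B,J)$ has $J=IB$. If $A$ is bounded, a $p$-completely \'etale $\bar A$-algebra lifts uniquely to a bounded prism which is completely \'etale over $A$. The functor $A\mapsto\bar A$ is an equivalence from perfect prisms to perfectoid rings. See \cite[Lemmas 2.18, 3.5, 3.7, Theorem 3.10]{BS}.

\item[(F2)] Let $(A,(e))$ be a bounded prism, and give $A[w_1,\dots,w_n]$ any $\delta$-structure extending that of $A$. Freely adjoin, as a $\delta$-ring, elements $z_i$ with $ez_i=w_i-1$. The $(p,e)$-adic completion of the result is a bounded prism, $(p,e)$-completely flat over $A$ \cite[Proposition 3.13]{BS}. We call it the \emph{envelope}. Its maps to a bounded prism $B$ over $A$ are the $\delta$-$A$-maps $A[w]\to B$ sending each $w_i$ into $1+eB$.

\item[(F3)] The Witt vector functor $\rW$ is right adjoint to the forgetful functor from $\delta$-rings to rings \cite{Joy}.

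\item[(F4)] Along a $(p,I)$-completely faithfully flat map of bounded prisms, the augmented \v Cech complex of $\Obar$ is exact \cite[proof of Corollary 3.12]{BS}. Finite projective modules over $\bar A$, and over $\bar A\ip$, satisfy descent along such maps. The rational case is the theorem of Drinfeld and Mathew \cite[Theorem 5.8]{Mat}; see also \cite[Theorem 2.2]{BS-b}.
\end{itemize}
By (F4), crystals are sheaves, have no higher cohomology on objects, and extend uniquely from any covering sieve. By (F1) and (F4), they form a stack on $\frakX_\et$.

Since $\calM_A$ is integral, the group $1+I\calO$ acts freely on it, with quotient $f^*\calM_\frakX$. A map of torsors is an isomorphism, so every morphism of $\Xlog$ is strict. Conversely, $\delta_{\log}$ extends uniquely to a pulled back log structure \cite[Corollary 2.15]{Kos}. Hence
\begin{equation}\label{Equ-slice}
\text{objects under $A$ are the same as bounded prisms over $(A,I)$.}
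\end{equation}

A {\bf rank one lift} to $A$ of a section of $\calM_\frakX$ is a lift $m\in\Gamma(\Spf(A),\calM_A)$ with $\delta_{\log}(m)=0$. For a unit $w$ and any section $m$, the axioms give
\begin{equation}\label{Equ-rank one}
\delta_{\log}(wm)=0\iff\delta(w)=b_mw^p,\qquad\text{where } b_m=\frac{-\delta_{\log}(m)}{1+p\,\delta_{\log}(m)} .
\end{equation}
In particular, if a section has a rank one lift, then its rank one lifts form a torsor under the group
\[
G(A)=\{w\in1+I:\delta(w)=0\}.
\]

\begin{lem}\label{Lem-solve}
Let $S$ be a perfect $\mathbb F_p$-algebra and $b\in\rW(S)$. Then $\delta(w)=bw^p$ for some $w\in1+p\rW(S)$.
\end{lem}
\begin{proof}
The equation says $\varphi(w)w^{-p}=1+pb$. The endomorphism $w\mapsto\varphi(w)w^{-p}$ of $1+p\rW(S)$ preserves the subgroups $1+p^n\rW(S)$, and induces the Frobenius of $S$ on each graded piece. It is therefore bijective.
\end{proof}

\begin{lem}\label{Lem-pd}
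Let $(A,(e))$ be a bounded prism. On bounded prisms over $A$, the functor $G^n$ is represented by a prism $A'$. If $(w_i)$ is the universal element and $z_i=(w_i-1)/e$, then $\bar A'=\bar A\{z_1,\dots,z_n\}_\pd$.
\end{lem}
\begin{proof}
Let $A'$ be the envelope for $\delta(w_i)=0$, and let $A''$ be the $\delta$-ring of (F2) before completion. Then $\bar A'$ is the $p$-adic completion of $A''/e$. We compute the points of $A''/e$ in an $\bar A$-algebra $S$. By (F3), they are the $\delta$-$A$-maps $A''\to\rW(S)$.

Such a map sends $w_i=1+ez_i$ to $1$. Indeed, it agrees on $A[w]$ with the $\delta$-map $w_i\mapsto1$ after projection to $S$, and (F3) applies again. So a point is a tuple of Witt vectors $\eta_i$, the images of the $z_i$, subject to $e\eta_i=0$.

The image of $e$ in $\rW(\bar A)$ has components $(0,\delta(e),\dots)$, and $\delta(e)$ is a unit. So this image is $V(v)$ for a unit $v$, and $e\eta=V(vF(\eta))$ vanishes exactly when $F(\eta)=0$. Thus $A''/e$ represents $(\ker F)^n$.

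It remains to identify $\ker F$. By (F3), it is represented by the free $\delta$-ring on $z$ modulo the elements $\delta^j\varphi(z)=\varphi(\delta^jz)$, that is, by
\[
P=\bZ_{(p)}[z,\delta z,\delta^2z,\dots]\big/\bigl((\delta^jz)^p+p\,\delta^{j+1}z\bigr)_{j\ge0}.
\]
The monomials $\prod_j(\delta^jz)^{a_j}$ with $0\le a_j<p$ span $P$. In $P\ip=\bQ[z]$ we have $\delta^jz=\pm p^{-(p^j-1)/(p-1)}z^{p^j}$. By Legendre's formula, the monomial with $\sum_j a_jp^j=l$ therefore becomes a unit multiple of $z^l/l!$. So $P$ is the divided power polynomial ring on $z$.
\end{proof}

\subsection{The Breuil--Kisin log prism}

Let $\frakX=\Spf(R)$, with a fixed chart. Put $u=T_0\cdots T_r$. The $(p,E(u))$-adic completion of $\rW(k)[T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}]$, with $\delta(T_i)=0$ and ideal $(E(u))$, is a bounded prism with reduction $R^\Box$. Let $D$ be the completely \'etale prism over it which lifts $R$. With the log structure given by $T_0,\dots,T_r$ and $\delta_{\log}(T_i)=0$, it is an object of $\Xlog$.

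Let $s,s':D\to A$ be two morphisms. Write $u,t_i$ and $u',t_i'$ for the respective images of $u,T_i$ in $\calM_A$. The ratios $u'/u$ and $t_i'/t_i$ lie in $G(A)$, and $E(u):=E(|u|)$ generates $I$. Define $z(s,s')=(x,y_1,\dots,y_d)\in\bar A^{d+1}$ by
\begin{equation}\label{Equ-coordinates}
x=\frac{u'/u-1}{E(u)},\qquad y_i=\frac{t_i'/t_i-1}{E(u)} .
\end{equation}
Taylor's formula modulo $I^2$ gives
\begin{equation}\label{Equ-Taylor}
E(u')/E(u)=1+\alpha x\quad\text{in }\bar A .
\end{equation}
Moreover $w\mapsto w-1$ is a homomorphism $1+I\to I/I^2$. So for three morphisms we get
\begin{equation}\label{Equ-law}
z(s,s'')=z(s,s')*z(s',s''),\qquad\text{where }(x,y)*z'=(x,y)+(1+\alpha x)z' .
\end{equation}

\begin{prop}\label{Prop-BK}
$(1)$ Morphisms $D\to A$ correspond bijectively to tuples $(t_0,\dots,t_d)$ of rank one lifts of $T_0,\dots,T_d$ to $A$.

$(2)$ Every object has a cover which receives a morphism from $D$.

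$(3)$ If there is a morphism $s:D\to A$, then the coproduct $A\sqcup D$ exists. Its reduction is $\bar A\{z\}_\pd$, where $z=z(s,s')$ and $s'$ is the inclusion of the second factor.
\end{prop}
\begin{proof}
(1) Let $(t_i)$ be given. As $k$ is perfect, $\rW(k)\to\bar A$ lifts uniquely to $A$. Sending $T_i$ to $|t_i|$ maps $E(u)$ into $I$. By \'etaleness, this extends uniquely to a map $D\to A$ lifting $R\to\bar A$. It respects $\delta$ on the $T_i$, because $\delta(|t_i|)=0$. It then respects $\delta$ everywhere, by the same uniqueness of liftings applied to $\rW_2(A)\to A$. Finally $t_0,\dots,t_r$ define the map of log structures. Every morphism arises from exactly one tuple in this way.

(2) After an \'etale cover, we may assume that $I=(e)$ and that each $T_i$ has a lift $m_i\in\Gamma(\Spf(A),\calM_A)$. Let $A'$ be the envelope of $A[w_0,\dots,w_d]$ for $\delta(w_i)=b_{m_i}w_i^p$. By (\ref{Equ-rank one}), the $w_im_i$ are rank one lifts to $A'$, so $A'$ receives a morphism from $D$.

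The map $A\to A'$ is completely flat, and we check that it is faithfully so. A map from $A/(p,I)$ to a perfect field $\kappa$ lifts by (F3) to a map of prisms $A\to(\rW(\kappa),(p))$. By Lemma \ref{Lem-solve}, this map extends to $A'$. So $\Spf(A')\to\Spf(A)$ is surjective.

(3) Let $B$ be an object under $A$. By (1), the rule $s'\mapsto(u'/u,t_1'/t_1,\dots,t_d'/t_d)$ identifies the morphisms $s':D\to B$ with $G(B)^{d+1}$. Now apply (\ref{Equ-slice}) and Lemma \ref{Lem-pd}, with $e=E(u)$.
\end{proof}

\subsection{The perfect site}

In this subsection $\frakX$ is arbitrary. The results are needed only for Theorem \ref{Main}(2).

\begin{lem}\label{Lem-unique}
Let $(A,I)$ be a perfect prism with $\bar A$ $p$-torsion free, and let $f:\Spf(\bar A)\to\frakX$ be a morphism. Between any two log structures $\calM,\calM'$ making $(A,I,f)$ an object of $\Xlog$, there is a unique isomorphism compatible with $\delta_{\log}$ and with the maps to $f^*\calM_\frakX$.
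\end{lem}
\begin{proof}
Recall first that if $a\in\bar A\ip$ and $a^p\in\bar A$, then $a\in\bar A$. Indeed, there is a $\varpi$ with $\varpi^p\bar A=p\bar A$, and the Frobenius $\bar A/\varpi\to\bar A/p$ is injective \cite[Lemmas 3.9, 3.10]{BMS}. So $\varpi^na\in\bar A$ implies $\varpi^{n-1}a\in\bar A$ for $n\ge1$.

The lemma is \'etale local. We may thus assume that $\frakX$ has a chart and that each $T_i$, for $i\le r$, has lifts $m_i$ to $\calM$ and $m_i'$ to $\calM'$. These lifts are charts of the two log structures. An isomorphism over $f^*\calM_\frakX$ is therefore a choice of elements $v_i\in1+I$ with $|m_i|=v_i|m_i'|$.

Fix $i$. By Lemma \ref{Lem-solve} and (\ref{Equ-rank one}), $|m_i|$ and $|m_i'|$ are unit multiples of elements of $A=\rW(\bar A^\flat)$ killed by $\delta$. Such elements are Teichm\"uller lifts, say $[a]$ and $[a']$, where $a=(a_n)$ and $a'=(a_n')$ lie in $\bar A^\flat=\varprojlim_{x\mapsto x^p}\bar A$. Both $a_0$ and $a_0'$ are unit multiples of $T_i$, which divides $p$. So $a_n/a_n'\in\bar A\ip$ is a $p^n$-th root of a unit of $\bar A$, hence is itself a unit of $\bar A$.

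It follows that $[a]$ and $[a']$ are non-zero-divisors which differ by a unit. So there is a unique unit $v_i$ with $|m_i|=v_i|m_i'|$. Modulo $I$ this reads $T_i=v_iT_i$, whence $v_i\in1+I$. Compatibility with $\delta_{\log}$ is automatic, since $\delta_{\log}(m)=\delta(|m|)/|m|^p$ whenever $|m|$ is a non-zero-divisor.
\end{proof}

Let $\calP\subset\Xperf$ be the full subcategory of those $A$ for which $\bar A$ is $p$-torsion free and integrally closed in $\bar A\ip$.

\begin{prop}\label{Prop-perfect}
The functor $A\mapsto U_A=\Spa(\bar A\ip,\bar A)$ identifies $\calP$ with a $v$-covering sieve in the category of affinoid perfectoid spaces over $X$. There is an equivalence
\[
\Vect(\Xperf,\Obar\ip)\simeq\Vect(X,\OX),\qquad\bM\mapsto\calL,
\]
characterised by $\calL(U_A)=\bM(A)$ for $A\in\calP$.
\end{prop}
\begin{proof}
A map $U_B\to U_A$ over $X$ gives a ring map $\bar A\to\bar B$. This map lies over $\frakX$, since $\frakX$ is separated and $\bar B$ is $p$-torsion free. It lifts uniquely to the prisms by (F1), and to the log structures by Lemma \ref{Lem-unique}. So the functor is fully faithful. Its essential image is a sieve by (F1) and (\ref{Equ-slice}).

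Suppose that $\Spa(S,S^+)$ lies over a small affine $\Spf(R)$, and that the $T_i$ have compatible $p$-power roots $T_i^\flat$ in $S^+$. As in Proposition \ref{Prop-BK}(1), the rule $T_i\mapsto[T_i^\flat]$ defines a map of prisms $D\to\rW(S^{+\flat})$. By (\ref{Equ-slice}), $\Spa(S,S^+)$ belongs to the sieve. Such spaces cover $X$.

Vector bundles on perfectoid spaces satisfy $v$-descent \cite[Lemma 17.1.8]{SW}, and $X$ has a pro-\'etale cover by affinoid perfectoids. Hence a generalised representation is the same as a compatible family of finite projective modules on our sieve, that is, a rational crystal on $\calP$.

Finally, let $A$ be any perfect object. The integral closure of the image of $\bar A$ in $\bar A\ip$ is perfectoid, by \cite[\S2.1.3]{CS} and \cite[Lemmas 3.20, 3.21]{BMS}. By (\ref{Equ-slice}) it defines a functorial morphism $A\to A^+$ with $A^+\in\calP$, which is an isomorphism on $\Obar\ip$. So a rational crystal on $\calP$ extends uniquely to $\Xperf$, by $\bM(A)=\bM(A^+)$.
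\end{proof}

\section{The Hodge--Tate crystals on a small affine}

In this section $\frakX=\Spf(R)$ has a fixed chart. We treat the integral and the rational case together, and $M$ denotes a finite projective module over $R$ or over $R\ip$ accordingly. Let $D^n$ be the coproduct of $n+1$ copies of $D$, with inclusions $s_0,\dots,s_n$. By Proposition \ref{Prop-BK}(3), it exists and $\bar D^n$ is a completed divided power polynomial ring over $R$. In particular $\bar D^n$ is $p$-torsion free. All the $s_j$ induce the same map $R\to\bar D^n$, namely the structure map.

\subsection{Crystals as enhanced log Higgs modules}

\begin{lem}\label{Lem-rep}
The formula
\begin{equation}\label{Equ-rho}
\rho(x,y)=\exp\Bigl(\sum_{i=1}^dy_i\theta_i\Bigr)(1+\alpha x)^{-\phi/\alpha}
\end{equation}
gives a bijection from the enhanced log Higgs structures $(\theta,\phi)$ on $M$ to the elements $\rho\in\End(M)\otimes_RR\{z\}_\pd$ such that
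\begin{equation}\label{Equ-hom}
\rho(0)=1,\qquad\rho(z)\rho(z')=\rho(z*z').
\end{equation}
\end{lem}
\begin{proof}
Divided power series embed into formal power series over the $\bQ$-algebra $\End(M)\ip$, so we first solve (\ref{Equ-hom}) formally. On the points $(0,y)$ the law $*$ is addition. On the points $(x,0)$ it is multiplication of the elements $1+\alpha x$. Homomorphisms from these two formal groups are exponentials. They have the form $\exp(\sum y_i\theta_i)$, with commuting $\theta_i$, and $(1+\alpha x)^{-\phi/\alpha}$.

The whole group is the semi-direct product of the two:
\[
(x,y)=(0,y)*(x,0),\qquad(x,0)*(0,y)=(0,(1+\alpha x)y)*(x,0).
\]
So the formal solutions of (\ref{Equ-hom}) are the series (\ref{Equ-rho}), with commuting $\theta_i$, for which
\begin{equation}\label{Equ-commute}
(1+\alpha x)^{-\phi/\alpha}\,\theta_i=(1+\alpha x)\,\theta_i\,(1+\alpha x)^{-\phi/\alpha}.
\end{equation}
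The coefficient of $x$ in (\ref{Equ-commute}) says $\phi\theta_i=\theta_i(\phi-\alpha)$, and this relation conversely implies (\ref{Equ-commute}).

The relation also gives $[\theta_i^n,\phi]=n\alpha\theta_i^n$. So all positive powers of $\theta_i$ have trace zero, and $\theta_i$ is nilpotent. Hence the first factor of (\ref{Equ-rho}) is a polynomial. By (\ref{Equ-binomial}), $\rho$ lies in $\End(M)\otimes_RR\{z\}_\pd$ exactly when $\theta_i,\phi\in\End(M)$ and $\prod_{i<n}(\phi+i\alpha)\to0$.
\end{proof}

\begin{thm}\label{Thm-local}
Evaluation at $D$ is an equivalence from Hodge--Tate crystals to $\HIG^{\log}_*(R)$, and from rational Hodge--Tate crystals to $\HIG^{\log}_*(R\ip)$.
\end{thm}
\begin{proof}
By Proposition \ref{Prop-BK}(2) and (F4), a crystal $\bM$ is the same as the module $M=\bM(D)$ with a descent datum along $\bar D^\bullet$. We have $\bar D^1=R\{z\}_\pd$ and $\bar D^2=R\{z,z'\}_\pd$, where $z=z(s_0,s_1)$ and $z'=z(s_1,s_2)$. A descent datum is thus an automorphism $\rho$ of $M\otimes_RR\{z\}_\pd$, normalised by $s_1^*=s_0^*\circ\rho$. By (\ref{Equ-law}), the cocycle condition is (\ref{Equ-hom}). Conversely, any solution of (\ref{Equ-hom}) is invertible, with inverse $\rho(z(s_1,s_0))$.

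Now apply Lemma \ref{Lem-rep}. A linear map commutes with $\rho$ if and only if it commutes with $\phi$ and the $\theta_i$, so morphisms also correspond.
\end{proof}

\subsection{Cohomology}

\begin{thm}\label{Thm-cohomology}
If $\bM$ corresponds to $(M,\theta,\phi)$, there is a natural quasi-isomorphism
\[
\RGamma(\Xlog,\bM)\simeq\HIG(M,\theta,\phi).
\]
\end{thm}
\begin{proof}
By Proposition \ref{Prop-BK}(2) and (F4), the left side is computed by $\bM(D^\bullet)$. Put $N^n=\bM(D^n\sqcup D)$, and let $s$ be the inclusion of the last factor. For any $0\le j\le n$ we have
\[
N^n=\bM(D^n)\otimes_{\bar D^n}\bar D^n\{z\}_\pd,\qquad z=(x,y)=z(s_j,s).
\]
Define operators on $N^n$ by
\[
\theta_i=(1+\alpha x)\frac{\partial}{\partial y_i},\qquad\phi=-(1+\alpha x)\frac{\partial}{\partial x}.
\]
The $\theta_i$ commute and $[\theta_i,\phi]=\alpha\theta_i$, so the complex $\HIG(N^n,\theta,\phi)$ is defined.

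Changing $j$ replaces $z$ by $(a,b)*z$, with $(a,b)$ defined over $\bar D^n$. This multiplies $1+\alpha x$ by $1+\alpha a$, and divides the partial derivatives by $1+\alpha a$. So the operators do not depend on $j$, and they commute with the cosimplicial structure of $N^\bullet$. We claim that the natural maps
\[
\bM(D^\bullet)\longrightarrow\mathrm{Tot}\,\HIG(N^\bullet,\theta,\phi)\xleftarrow{\ s^*\ }\HIG(M,\theta,\phi)
\]
are quasi-isomorphisms.

For the left map, fix $n$. A partial derivative shifts the coefficients of a divided power series. So it is surjective, and its kernel consists of the series not involving that variable. As $1+\alpha x$ is a unit, the Higgs complex of $N^n$ is a resolution of $\bM(D^n)\otimes\bar D^n\{x\}_\pd$. On this module $\phi$ is surjective with kernel $\bM(D^n)$. Hence $\HIG(N^n,\theta,\phi)$ is a resolution of $\bM(D^n)$.

For the right map, note that $s^*m=s_j^*(\rho(z)m)$. Differentiating (\ref{Equ-hom}) at $z'=0$ gives
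\[
(1+\alpha x)\frac{\partial\rho}{\partial y_i}=\rho\,\theta_i,\qquad-(1+\alpha x)\frac{\partial\rho}{\partial x}=\rho\,\phi ,
\]
so $s^*$ commutes with the operators. Moreover $D^\bullet\sqcup D$ is the \v Cech nerve of $s:D\to D\sqcup D$, and this map has a retraction. So $M\to N^\bullet$ is a resolution, which proves the claim.
\end{proof}

\section{Globalizations}

\subsection{Frames and the global equivalence}\label{Sec-frames}

Let $\Spf(R)$ be small affine, with no chart chosen, and let $A$ be an object of its site.

\begin{dfn}
A {\bf frame} on $A$ is a pair $s=(u,\sigma)$. Here $u$ is a rank one lift of $\pi$, and $\sigma:R\to(A/I^2)\ip$ is a $\rW(k)$-algebra map lifting $R\to\bar A\ip$. We require $\sigma$ to be bounded: for some $N$, the set $p^N\sigma(R)$ lies in the image of $A$.
\end{dfn}

Frames can be pushed forward along morphisms. The lift $u$ defines a map of prisms $(\rW(k)[[u]],(E))\to(A,I)$, so $E(u)$ generates $I$. For two frames $s=(u,\sigma)$ and $s'=(u',\sigma')$, define $z(s,s')=(x,y)$ by
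\[
x=\frac{u'/u-1}{E(u)}\in\bar A,\qquad y=\frac{\sigma'-\sigma}{E(u)}:R\to\bar A\ip .
\]
Formula (\ref{Equ-Taylor}) still holds, and hence so does (\ref{Equ-law}).

Let $\bar A_0$ be the image of $\bar A$ in $\bar A\ip$. Since $u'/u\in G(A)$, Lemma \ref{Lem-pd} shows that $x^n/n!\in\bar A_0$ for all $n$. The map $y$ is a $\rW(k)$-derivation. As $\bar A$ has bounded $p$-power torsion, $\bar A_0$ is $p$-adically complete and $y$ has values in $p^{-N}\bar A_0$ for some $N$. So $y$ factors through $\widehat\Omega^1_{R/\rW(k)}$. After inverting $p$ this module equals $\Omega\ip$, because $E'(\pi)$ and the coordinates of any chart become units. We therefore regard $y$ as an $R$-linear map $\Omega\to\bar A\ip$.

\begin{lem}\label{Lem-frame}
Given a chart, $D$ has a frame $(u,\sigma)$ with $u=T_0\cdots T_r$ and $\sigma(T_i)=T_i$ for $1\le i\le d$. For the frames on $A$ induced by two morphisms $D\to A$, the elements $x$ and $y(\dlog T_i)$ are those of (\ref{Equ-coordinates}).
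\end{lem}
\begin{proof}
The subring $D/E(u)^2+\alpha^{-1}E(u)R$ of $(D/E(u)^2)\ip$ is bounded, and is a $p$-complete square-zero extension of $R$. Send $T_0$ to $T_0(1-\alpha^{-1}E(u))$, and $T_i$ to $T_i$ for $i\ge1$. This defines a map from $R^\Box$ to the subring, because
\[
E\bigl(u-u\alpha^{-1}E(u)\bigr)=E(u)-uE'(u)\alpha^{-1}E(u)=0 .
\]
By \'etaleness, the map extends to a lift $\sigma$ of the identity of $R$. The last assertion follows from $T_i\,y(\dlog T_i)=(|t_i'|-|t_i|)/E(u)=T_iy_i$.
\end{proof}

Now let $(M,\theta,\phi)\in\HIG^{\log}_*(R\ip)$. For two frames on $A$ with $z(s,s')=(x,y)$, let $\theta_y$ be the contraction of $\theta$ with $y$, and put
\[
\rho(s,s')=\exp(\theta_y)\,(1+\alpha x)^{-\phi/\alpha}\in\End(M\otimes_R\bar A).
\]
The first factor is a finite sum, since $\theta$ is nilpotent. This is why denominators can be allowed in $\sigma$. The second factor converges, since the $x^n/n!$ lie in $\bar A_0$. The identity (\ref{Equ-hom}) is polynomial in $y,y'$ and a divided power series in $x,x'$, so we may specialise it. With (\ref{Equ-law}) it gives
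\[
\rho(s,s)=1,\qquad\rho(s,s')\rho(s',s'')=\rho(s,s'').
\]
So if $A$ admits a frame, the copies of $M\otimes_R\bar A$ indexed by its frames glue to a single module $\bV(M)(A)$. This module comes with isomorphisms
\begin{equation}\label{Equ-glue}
[s]:M\otimes_R\bar A\xrightarrow{\ \sim\ }\bV(M)(A),\qquad[s']=[s]\circ\rho(s,s').
\end{equation}
The construction commutes with base change in $A$. By Lemma \ref{Lem-frame} and Proposition \ref{Prop-BK}(2), the objects admitting a frame form a covering sieve. So we have defined a rational Hodge--Tate crystal $\bV(M)$, functorially in $M$.

\begin{thm}\label{Thm-global}
For every semi-stable $\frakX$, this construction defines an equivalence
\[
\bV:\HIG^{\log}_*(\frakX,\calO_\frakX\ip)\xrightarrow{\ \simeq\ }\Vect(\Xlog,\Obar\ip).
\]
\end{thm}
\begin{proof}
Let $\Spf(R')\to\Spf(R)$ be an \'etale map of small affines. A frame for $R'$ restricts to a frame for $R$, and restriction does not change $\rho(s,s')$. So $\bV$ commutes with \'etale pullback, compatibly with composition. It therefore defines a morphism of stacks on $\frakX_\et$, and we may check that it is an equivalence on a small affine with a chart. There, by Lemma \ref{Lem-frame} and (\ref{Equ-glue}), the descent datum of $\bV(M)$ along $\bar D^\bullet$ is (\ref{Equ-rho}). So $\bV$ is quasi-inverse to the equivalence of Theorem \ref{Thm-local}.
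\end{proof}

\subsection{Comparison with the Simpson functor}\label{Sec-Simpson}

We recall the following from \cite[\S6 and the erratum]{Sch}. The filtered sheaf $\OB^+$ on $X_\proet$ is an algebra over $\calO_X$ and over $\mathbb B^+_{\mathrm{dR}}$. It has a $\mathbb B^+_{\mathrm{dR}}$-linear connection $\nabla$ extending $d$. One has $\gr^0\OB^+=\OX$, and $\gr^1\OB^+$ is an extension of $\OX\otimes\Omega^1_X$ by $\OX(1)$. For an affinoid perfectoid $U=\Spa(S,S^+)$ in $X_\proet$ lying over $\Spf(R)$, the definition of $\OB^+$ provides a map
\begin{equation}\label{Equ-OB}
R\,\widehat\otimes_{\rW(k)}\rW(S^{+\flat})\to\OB^+(U)
\end{equation}
from the $p$-completed tensor product. It sends the kernel $J$ of the projection to $S^+$ into $\Fil^1$.

Put $\OC=\gr^0\OB$ and $\Theta=\gr^0\nabla:\OC\to\OC\otimes\Omega^1_X(-1)$.\footnote{If the opposite sign is preferred for $\Theta$, compose $\bV$ with the auto-equivalence $(M,\theta,\phi)\mapsto(M,-\theta,\phi)$.} Let $\nu:X_\proet/X_{\bar K}\to X_{C,\et}$ be the projection. Then $\nu_*\OC=\calO_{X_C}$ \cite[Proposition 6.16]{Sch}. The Simpson correspondence \cite[Theorem 1.6]{MW-smooth}, which builds on \cite{LZ}, states that for any smooth rigid space $X$ over $K$ the functor
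\[
H(\calL)=\bigl(\nu_*(\calL\otimes_{\OX}\OC),\,1\otimes\Theta\bigr)
\]
is an equivalence $\Vect(X,\OX)\to\HIG^\nil_{G_K}(X_C)$.

\begin{prop}\label{Prop-compare}
Let $M$ be an enhanced log Higgs bundle, and let $\calL$ be the generalised representation attached to $\bV(M)$ by Proposition \ref{Prop-perfect}. There is a natural isomorphism $F_1(M)\cong H(\calL)$. In particular $F_1(M)$ is an object of $\HIG^\nil_{G_K}(X_C)$.
\end{prop}
\begin{proof}
We work over a small affine $\Spf(R)$. Consider the affinoid perfectoids $U=\Spa(S,S^+)$ in $X_\proet/X_{\bar K}$ on which the coordinates of some chart have compatible roots with $T_0^\flat\cdots T_r^\flat=\pi^\flat$. They form a basis. By the proof of Proposition \ref{Prop-perfect}, $U=U_A$ for $A=\rW(S^{+\flat})$. By Lemma \ref{Lem-frame}, $A$ has a frame with $|u|=[\pi^\flat]$. This condition determines $u$, since $[\pi^\flat]$ is a non-zero-divisor.

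Let $\iota:R\to\OB^+(U)$ be the structure map, and let $s=(u,\sigma)$ be any frame on $A$. Modulo $\Fil^2$, both $\iota$ and $\sigma$ lift $R\to S$. So $\iota-\sigma$ is a derivation with values in $\gr^1\OB^+(U)\cong S^{d+1}$. It is bounded. Indeed, if $a\in R$ has a lift $\tilde a\in A$, then $\iota(a)-\tilde a$ lies in the image of $J$, and $\tilde a-\sigma(a)$ lies in $p^{-N}S^+E(u)$ for a fixed $N$. The ideal $J$ is finitely generated, by $E(u)$ and the elements $a-\tilde a$ for finitely many topological generators $a$ of $R$. So its image in $S^{d+1}$ is a finitely generated $S^+$-module.

As in \S\ref{Sec-frames}, we obtain a linear map, and from it an $\OC(U)$-linear isomorphism:
\begin{gather*}
Y_s=\frac{\iota-\sigma}{E(u)}:\Omega\to\OC(U),\\
j_s=[s]\circ\exp(\theta_{Y_s}):M\otimes_R\OC(U)\xrightarrow{\ \sim\ }(\calL\otimes\OC)(U).
\end{gather*}
Let $s'$ be a second frame, with $z(s,s')=(x,y)$. Then $Y_s=y+(1+\alpha x)Y_{s'}$ by (\ref{Equ-Taylor}). So (\ref{Equ-glue}) and (\ref{Equ-commute}) give
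\begin{equation}\label{Equ-j}
j_{s'}=[s]\exp(\theta_y)(1+\alpha x)^{-\phi/\alpha}\exp(\theta_{Y_{s'}})=j_s\circ(1+\alpha x)^{-\phi/\alpha}.
\end{equation}
In particular $j_s$ depends only on $u$. Taking $|u|=[\pi^\flat]$, these maps glue, as $U$ and $R$ vary, to an isomorphism $j:M\otimes\OC\cong\calL\otimes\OC$ over $X_{\bar K}$. Applying $\nu_*$ gives $M\otimes\calO_{X_C}\cong H(\calL)$.

It remains to compare the two structures. The derivation $\Theta$ is $\OX$-linear and sends $Y_s(\omega)$ to $\omega\otimes E([\pi^\flat])^{-1}=\beta\,\omega\otimes t^{-1}$. Hence $\Theta(j(m))=j(\beta\theta(m))$ for $m\in M$.

The map $j_s$ is natural in $(U,s)$. So $g\in G_K$ carries $j(m)$ to $j_{s'}(m)$, for a frame $s'$ with $|u'|=[\epsilon]^{c(g)}[\pi^\flat]$. For this frame, $x$ is the image of $([\epsilon]^{c(g)}-1)/E([\pi^\flat])$, which is $\beta c(g)$. Then (\ref{Equ-j}) is exactly the action (\ref{Equ-F1}).
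\end{proof}

\subsection{Full faithfulness}\label{Sec-ff}

We use the following results of Tate \cite[\S3]{Tate}. Let $L/K$ be finite, $L_n=L(\zeta_{p^n})$ and $L_\infty=\bigcup_n L_n$. Then $C^{G_K}=K$ and $C^{\Gal(\bar K/L_\infty)}=\widehat L_\infty$. For $n\gg0$, the normalised traces extend to uniformly bounded, $K$-linear, $G_L$-equivariant maps $\tau_n:\widehat L_\infty\to L_n$, and $\tau_n(a)\to a$ for every $a$. A $K$-Banach space $N$ has an orthonormal basis for an equivalent norm, so these statements persist after applying $N\widehat\otimes_K-$.

\begin{prop}\label{Prop-ff}
The functor $F_1$ is fully faithful.
\end{prop}
\begin{proof}
The question is local, so let $\frakX=\Spf(R)$ be small affine. Take two objects $(M,\theta,\phi)$ and $(M',\theta',\phi')$. On the $K$-Banach space $N=\Hom(M,M')$, consider the bounded operator $\psi(h)=(\phi'h-h\phi)/\alpha$. Put $\eta(g)=1+\alpha\beta c(g)$. A morphism $F_1(M)\to F_1(M')$ is an element $h\in N\widehat\otimes_KC$ which commutes with the Higgs fields and satisfies
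\begin{equation}\label{Equ-equivariant}
h\circ\eta(g)^{-\phi/\alpha}=\eta(g)^{-\phi'/\alpha}\circ g(h)\qquad(g\in G_K),
\end{equation}
where $g$ acts through $C$ only. It suffices to prove $\psi(h)=0$. For then (\ref{Equ-equivariant}) says $g(h)=h$, so $h$ lies in $N$ and is a morphism of enhanced log Higgs modules.

Choose $l$ so large that $a^\psi=\exp(\psi\log a)$, and the analogous series for $\phi/\alpha$ and $\phi'/\alpha$, converge for $a\in1+p^l\calO_C$. Choose $b\in\bar K$ with $\gamma=\beta/b\in1+p^l\calO_C$. Choose a finite extension $L$ of $K(b)$ such that $\chi$ and $\eta$ map $G_L$ into $1+p^l\calO_C$. For $g\in G_L$, equation (\ref{Equ-equivariant}) reads $g(h)=\eta(g)^\psi h$.

By (\ref{Equ-Taylor}), $\eta(g)$ is the image of $g(E([\pi^\flat]))/E([\pi^\flat])$. Since $g(t)=\chi(g)t$, we get
\[
\eta(g)=\chi(g)\frac{\beta}{g(\beta)}=\chi(g)\frac{\gamma}{g(\gamma)}\qquad(g\in G_L).
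\]
Therefore $h'=\gamma^\psi h$ satisfies
\[
g(h')=\chi(g)^\psi h'\qquad(g\in G_L).
\]
In particular $h'\in N\widehat\otimes_K\widehat L_\infty$. The element $h_n=\tau_n(h')\in N\otimes_KL_n$ satisfies the same equation, and it is fixed by $G_{L_n}$. So $a^\psi h_n=h_n$ for all $a$ in the open subgroup $\chi(G_{L_n})$ of $\bZ_p^\times$. Differentiating at $a=1$ gives $\psi(h_n)=0$. Letting $n\to\infty$ gives $\psi(h')=0$, and hence $\psi(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (1) is Theorem \ref{Thm-global}. Part (3) consists of Theorems \ref{Thm-local} and \ref{Thm-cohomology}. In (2), the left arrow is a quasi-inverse of $\bV$, and the horizontal equivalence is Proposition \ref{Prop-perfect}. The diagram commutes by Proposition \ref{Prop-compare}, and $F_1$ is fully faithful by Proposition \ref{Prop-ff}. All arrows other than $F_1$ and $\Res$ are equivalences, so $\Res$ is fully faithful as well.
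\end{proof}

\end{document}
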